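# Global Amplitude Death and Phase Locking from Distributed Delays in Detuned Landau-Stuart Oscillators and Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choudhury and Roopnarain located the Hopf bifurcation of two Landau-Stuart oscillators coupled through a weak generic delay kernel, and reported from simulations that the resulting limit cycle does not bifurcate again. We determine the global dynamics of their system for arbitrary frequencies. For coupling $\varepsilon\ge2$ and every delay parameter $a$, each solution converges to the origin or to a rotating wave. If also $a>1$ or $\varepsilon\ge2+\sqrt2$, then either Amplitude Death (AD) is global, or a unique exponentially stable limit cycle attracts all solutions outside a set of codimension two. An explicit inequality decides between these cases. Some restriction is necessary: phase drift occurs for $\varepsilon<1$, and the Hopf bifurcation can be subcritical at $\varepsilon=2$. The same dichotomy holds for networks with Gamma kernels, above a coupling threshold independent of all frequencies and mean delays.

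*Keywords:* amplitude death; distributed delays; phase locking; volume contraction; global bifurcation analysis

## 1. Introduction

Coupling can stop the oscillations of self-sustained systems. This effect, Amplitude Death, is reviewed in [1]. It can be caused by frequency mismatch [2] or by discrete delay [3], and it is enhanced by distributed delay [4]. For Landau-Stuart oscillators with distributed delay, Kyrychko, Blyuss and Schöll [5] found regions of linear stability and computed phase-locked branches numerically.

Choudhury and Roopnarain [6] placed a weak generic kernel in one link of a pair of such oscillators. They found a Hopf value $a_{Hopf}$ of the delay parameter by computer algebra and argued that the bifurcation is supercritical. Their simulations showed AD below this value and a robust limit cycle above it.

The global results that we know of concern undelayed systems. The undelayed pair is classified in [2, 7], and networks with equal frequencies are treated in [7, 8]. Maghenem, Panteley and Loría [9] obtain an almost globally stable cycle in heterogeneous networks, above a coupling threshold that depends on the node dynamics.

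Here we prove the picture reported in [6] on an explicit parameter region that allows any detuning (Theorem 1). We also exclude every other kind of attractor on that region, and show that the picture can fail outside it. Theorem 2 extends the result to networks.

Our starting point is the theorem of Smith, Li and Muldowney [10, 11], by which bounded solutions of an area-contracting flow approach equilibria. See also [12], and [13] for Lyapunov functions in that setting. Area contraction excludes limit cycles, so it cannot hold here. We show that phase symmetry together with contraction of *three*-dimensional volumes forces convergence to rotating waves.

Section 2 treats the origin and the Hopf normal form, Section 3 constructs a Lyapunov function, and Section 4 proves stability of the waves. Section 5 assembles the global theorems and examines their hypotheses. Section 6 concludes.

## 2. Linear Stability and Hopf Analysis of the Delayed Systems

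### 2.1. The Landau-Stuart Pair

With $z_3(t)=\int_{-\infty}^t ae^{-a(t-\tau)}z_2(\tau)\,d\tau$ and $a>0$, the system of [6] is

$$
\begin{aligned}
\dot z_1&=(1+i\omega_1-|z_1|^2)z_1+\varepsilon(z_3-z_1),\\
\dot z_2&=(1+i\omega_2-|z_2|^2)z_2+\varepsilon(z_1-z_2),\\
\dot z_3&=a(z_2-z_3).
\end{aligned}\tag{1}
$$

Put $b=\varepsilon-1$, and assume $b>0$ unless stated otherwise. A *rotating wave* is a solution $Ze^{i\nu t}$ with $Z\ne0$ and $\nu$ real. Waves that differ by a constant phase are identified. With $k_j=|Z_j|^2$ and

$$P_1=b+k_1+i(\nu-\omega_1),\qquad P_2=b+k_2+i(\nu-\omega_2),\qquad P_3=a+i\nu,$$

a wave satisfies

$$P_1Z_1=\varepsilon Z_3,\qquad P_2Z_2=\varepsilon Z_1,\qquad P_3Z_3=aZ_2.\tag{2}$$

An eigenvector of the origin with eigenvalue $i\nu$ also satisfies (2), with $k_1,k_2$ omitted from $P_1,P_2$. In both cases no $Z_j$ vanishes, so $P_1P_2P_3=\varepsilon^2a$. Writing $p_j=\operatorname{Re}P_j>0$ and $\theta_j=\arg P_j$, we get

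$$\theta_1+\theta_2+\theta_3=0,\qquad \Pi:=\cos\theta_1\cos\theta_2\cos\theta_3=\frac{p_1p_2}{\varepsilon^2}\ge\frac{b^2}{\varepsilon^2}.\tag{3}$$

If $\omega_1,\omega_2>0$, the first relation forces $\nu>0$, so every wave is a periodic orbit. We also write $Q_j=1/P_j$ and $\Lambda=Q_1+Q_2+Q_3$.

The characteristic equation at the origin is

$$p(\lambda):=(\lambda+b-i\omega_1)(\lambda+b-i\omega_2)(\lambda+a)=\varepsilon^2a.$$

We use the classical Nyquist argument. The phase

$$\arg p(i\nu)=\arctan\frac{\nu-\omega_1}{b}+\arctan\frac{\nu-\omega_2}{b}+\arctan\frac\nu a$$

increases from $-3\pi/2$ to $3\pi/2$, so it has a unique zero $\nu_0$. Let $\Pi_0$ be the product of the cosines of the three angles at $\nu_0$. As $g$ increases from $0$, a root of $p(\lambda)=g$ meets the imaginary axis only at $g=p(i\nu_0)=ab^2/\Pi_0$. It crosses to the right, because $d\lambda/dg=1/(g\Lambda)$ there and $\operatorname{Re}\Lambda>0$. Hence

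$$\text{the origin has an eigenvalue with positive real part}\iff \Pi_0>b^2/\varepsilon^2.\tag{4}$$

For $\omega_1=\omega_2=\omega>0$, the angles are $(-\theta,-\theta,2\theta)$, where $\omega=a\tan2\theta+b\tan\theta$. Then $\Pi_0=\cos^2\theta\cos2\theta$ increases with $a$. Setting $C=\cos2\theta$ at the threshold turns (4) into $a>a_{Hopf}$, where

$$a_{Hopf}=\frac{\omega C}{\sqrt{1-C^2}}-\frac{bC}{1+C},\qquad C=\frac{\sqrt{1+8b^2/\varepsilon^2}-1}{2}.\tag{5}$$

Suppose now that $i\nu$ is an eigenvalue, with eigenvector $Z$. In the variables $z_j/Z_j$, the corresponding left eigenvector is $(Q_1,Q_2,Q_3)$. Since (1) has no quadratic terms, projection gives the center manifold equation

$$\dot w=i\nu w-\Gamma|w|^2w+O(|w|^4),\qquad \Gamma=\frac{k_1Q_1+k_2Q_2}{\Lambda}.\tag{6}$$

If $\operatorname{Re}\Gamma>0$, the critical origin is asymptotically stable by the reduction principle [14].

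### 2.2. The Network

Consider $N\ge2$ oscillators,

$$\dot z_j=(1+i\omega_j-|z_j|^2)z_j+\sum_k w_{jk}\big(K_{jk}*z_k-z_j\big).\tag{7}$$

The weights $w_{jk}\ge0$ define a connected graph and are balanced: $\sum_kw_{jk}=\sum_kw_{kj}$. Each kernel $K_{jk}$ is a convolution of $l_{jk}\ge0$ weak kernels with arbitrary rates. This includes undelayed links and all Gamma kernels of integer order.

The linear chain trick [15] replaces the link $k\to j$ by a path of $l_{jk}+1$ edges, each of weight $w_{jk}$. Multiplying the equation of a stage of rate $a$ by $w_{jk}/a$ gives

$$m_p\dot x_p=\sum_qW_{pq}(x_q-x_p)+e_p(1+i\omega_p-|x_p|^2)x_p,\qquad x\in\mathbb C^n.\tag{8}$$

Here $W$ is balanced. Oscillators have $m_p=e_p=1$, and stages have $m_p=w_{jk}/a$ and $e_p=0$. System (1) is a special case.

The polydiscs $\{\max_p|x_p|\le r\}$ with $r\ge1$ are forward invariant, since a largest $|x_p|\ge1$ cannot increase. All solutions are therefore bounded.

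Define

$$\mathcal D(x)=\tfrac12\sum_{p,q}W_{pq}|x_p-x_q|^2,\qquad \mathcal E(x)=\sum_pe_p|x_p|^2.$$

Let $R$ be the least constant such that $|x_p-x_q|^2\le R\,\mathcal D(x)$ for all $p,q,x$. It is the largest effective resistance when each directed edge is a resistor of conductance $W_{pq}/2$. Put $\rho=NR$. This number is independent of the frequencies and delay rates, and inversely proportional to the overall coupling strength.

## 3. Volume Contraction for the Delayed Systems

### 3.1. A Lyapunov Function

**Lemma 1.** *Let $f$ be a smooth vector field on $\mathbb C^n$ with $f(e^{i\theta}x)=e^{i\theta}f(x)$, and let $\varphi_t$ be its flow. Let $B$ be a forward invariant closed polydisc centered at $0$. Suppose that for some $K,\delta>0$, the map $D\varphi_t(x)$ multiplies real three-dimensional volumes by at most $Ke^{-\delta t}$ for all $x\in B$ and $t\ge0$. Then there is a $C^1$ function $V$ on $B$ with*

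$$\dot V=|\xi|^2|f|^2-\langle\xi,f\rangle^2,\qquad \xi(x)=ix,$$

*where $\langle\cdot,\cdot\rangle$ is the real inner product. Every $\omega$-limit point in $B$ is the origin or lies on a rotating wave.*

*Proof.* We imitate the construction of a moment map. Let $\beta$ be the wedge product of the 1-forms dual to $\xi$ and $f$. Put $\alpha_0=\iota_\xi\beta$, so that $\alpha_0(f)=|\xi|^2|f|^2-\langle\xi,f\rangle^2$.

The form $\beta$ is rotation invariant, so Cartan's formula gives $d\alpha_0=-\iota_\xi d\beta$. The flow commutes with rotations, so

$$\varphi_t^*d\alpha_0=-\iota_\xi\,\varphi_t^*d\beta=O(e^{-\delta t})\quad\text{uniformly on }B.$$

Set $\alpha_T=\alpha_0+\int_0^T\iota_f\,\varphi_t^*d\alpha_0\,dt$. Then $\alpha_T(f)=\alpha_0(f)$, and $\alpha_T$ converges uniformly on $B$ to a continuous 1-form $\alpha$. A second use of Cartan's formula gives

$$d\alpha_T=d\alpha_0+\int_0^T\frac{d}{dt}\,\varphi_t^*d\alpha_0\,dt=\varphi_T^*d\alpha_0\longrightarrow0.$$

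By Stokes' theorem, $\alpha$ integrates to zero around every triangle in $B$. Thus $V(x)=\int_{[0,x]}\alpha$ satisfies $dV=\alpha$, and $\dot V=\alpha_0(f)\ge0$.

On an $\omega$-limit set $V$ is constant, so $\xi$ and $f$ are linearly dependent there. Hence either $x=0$, or $f(x)=i\nu x$ and $\varphi_t(x)=e^{i\nu t}x$. ∎

To verify the hypothesis for (8), choose a diagonal Hermitian metric. The frequency terms are skew in this metric. The cubic terms are dissipative, because $|z|^2z$ is the gradient of a convex function. The symmetric part of $Df$ is therefore bounded above by the Hermitian part $S$ of the linearization at $0$, and $S$ does not involve the frequencies.

Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $S$. Each is double over the reals. By Liouville's formula, three-dimensional volumes grow at most like $e^{(2\mu_1+\mu_2)t}$. Lemma 1 thus applies on every polydisc with $r\ge1$ if

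$$2\mu_1+\mu_2<0.\tag{9}$$

Under (9), any three eigenvalues of the real Jacobian have a sum with negative real part. This holds at the origin, and also at a wave in its co-rotating frame. There are two consequences.

- **(S1)** At the origin, at most one eigenvalue of the complex linearization, counted with multiplicity, has $\operatorname{Re}\lambda\ge0$.
- **(S2)** At a wave, remove the zero eigenvalue belonging to $iZ$. At most one remaining eigenvalue has $\operatorname{Re}\lambda\ge0$, and it must be real.

### 3.2. The Landau-Stuart Pair

**Lemma 2.** *For $\varepsilon\ge2$ and all $a,\omega_1,\omega_2$, system (1) satisfies (9) in a suitable metric.*

*Proof.* Rescaling the $z_j$ changes the coupling coefficients $\varepsilon,\varepsilon,a$ into any three positive numbers with the same product. Choose them to be $c,2h,c$, where $0<h\le b$ and $c^2=\varepsilon^2a/(2h)$. Then

$$S=\begin{pmatrix}-b&h&c/2\\h&-b&c/2\\c/2&c/2&-a\end{pmatrix}.$$

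Its eigenvalues are $-b-h$ and the roots $\mu_+>\mu_-$ of

$$G(\mu):=(\mu+b-h)(\mu+a)=\frac{\varepsilon^2a}{4h}.$$

The largest is $\mu_+$, and $\mu_++\mu_-=h-b-a$. So (9) says that $\mu_+<(b+h)/2$ and $\mu_+<a+b-h$. Since $\varepsilon\le2b$, it suffices that $G>ab^2/h$ at these two points.

If $a\ge b$, take $h=b$. The two values are $b(a+b)$ and $2a^2$, and both exceed $ab$.

If $a<b$, take $h=b/2$. The two values are $\frac{15}{16}b^2+\frac54ab$ and $(a+b)(2a+b/2)$, and both exceed $2ab$. ∎

**Lemma 3.** *System (1) has finitely many rotating waves.*

*Proof.* By (2), a wave is determined by $k=k_2$ and $\nu$. Define

$$Y_\pm=b+k\pm i(\nu-\omega_2),\qquad X_\pm=b+kY_+Y_-/\varepsilon^2\pm i(\nu-\omega_1).$$

Every wave solves both equations $X_\pm Y_\pm(a\pm i\nu)=\varepsilon^2a$. A bounded complex algebraic set is finite, so it suffices to exclude unbounded sequences of complex solutions $(k,\nu)$.

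If $\nu$ is bounded and $k\to\infty$, then $X_\pm Y_\pm\to\infty$. Both $a+i\nu$ and $a-i\nu$ then tend to $0$, which is impossible.

If $\nu\to\infty$, then $X_\pm Y_\pm=O(\nu^{-1})$. Since $Y_+-Y_-\sim2i\nu$, we may assume by symmetry that $|Y_+|\ge|\nu|/2$ along a subsequence. It follows in turn that

$$X_+\to0,\qquad X_-\sim-2i\nu,\qquad Y_-=O(\nu^{-2}),\qquad Y_+=O(\nu),\qquad k=O(\nu).$$

Then $X_++X_-=2b+2kY_+Y_-/\varepsilon^2$ is bounded, contradicting the first two relations. ∎

### 3.3. The Network

**Lemma 4.** *If $\rho<1/2$, system (8) satisfies (9).*

*Proof.* Use the metric $\|x\|^2=\sum m_p|x_p|^2$. Since $W$ is balanced, $S$ has quadratic form $\mathcal E-\mathcal D$. This form is real, so we may take $x$ real.

Let $M=\sum m_p$ and $\bar x=\sum m_px_p/M$. Then $|x_p-\bar x|\le\sqrt{R\mathcal D}$, and so

$$\mathcal E\le N\big(|\bar x|+\sqrt{R\mathcal D}\big)^2\le\frac{N\bar x^2}{1-\rho}+\mathcal D.$$

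Since $M\bar x^2\le\|x\|^2$, this gives $\mu_1\le N/(M(1-\rho))$.

On the hyperplane $\bar x=0$ we have $\mathcal E\le\rho\mathcal D$. Also $\|x\|^2\le MR\mathcal D/4$ there, because a variance is at most a quarter of the squared range. The min-max principle gives $\mu_2\le-4N(1-\rho)/(M\rho)$.

Hence (9) holds when $\rho<2(1-\rho)^2$, which is true for $\rho<1/2$. ∎

## 4. Stability of the Rotating Waves

### 4.1. The Landau-Stuart Pair

**Lemma 5.** *Let $\varepsilon\ge2$ and*

$$\varepsilon^2<2b(a+b).\tag{10}$$

*Then every rotating wave of (1) is exponentially orbitally stable, and $\operatorname{Re}\Gamma>0$ at a critical origin.*

*Proof.* Put $z_j=Z_je^{i\nu t}(1+\zeta_j)$. With cyclic indices, the linearization is

$$\dot\zeta_j=P_j(\zeta_{j-1}-\zeta_j)-2\kappa_j\operatorname{Re}\zeta_j,\qquad(\kappa_1,\kappa_2,\kappa_3)=(k_1,k_2,0).$$

Let $J$ be its real matrix and $\chi(s)=\det(sI-J)$. By Lemma 2 and (S2), it suffices to prove $\chi'(0)>0$.

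*Step 1: the determinant.* Multiply the $j$th complex row of $sI-J$ by $Q_j$, and replace the third row by the sum of all three. Use the variables $d_1=\zeta_1-\zeta_3$, $d_2=\zeta_2-\zeta_1$ and $\zeta_2=u+iv$. These changes are complex linear, so they multiply the real determinant by a positive constant.

The column of $v$ is now $s(iQ_1,iQ_2,i\Lambda)$. Thus $\chi'(0)$ has the sign of the determinant of

$$
(d_1,d_2,u,v)\mapsto\begin{pmatrix}d_1+2k_1Q_1(u-\operatorname{Re}d_2)+iQ_1v\\ d_2+2k_2Q_2u+iQ_2v\\ 2k_1Q_1(u-\operatorname{Re}d_2)+2k_2Q_2u+i\Lambda v\end{pmatrix}.
$$

Write $Q_j=g_j-ih_j$. The $(d_1,d_2)$ block of the first two rows has determinant one. Eliminating it gives $\operatorname{Re}d_2=-2k_2g_2u-h_2v$. The last row becomes $2Xu+Yv$, with

$$X=k_1(1+2k_2g_2)Q_1+k_2Q_2,\qquad Y=i\Lambda+2k_1h_2Q_1.$$

The determinant is $2\operatorname{Im}(\bar XY)$. Expansion gives $\operatorname{Im}(\bar XY)=A+2k_1k_2H$, where

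$$A=\operatorname{Re}\big[(k_1Q_1+k_2Q_2)\bar\Lambda\big],\qquad H=g_2|Q_1|^2+g_1|Q_2|^2+g_2\operatorname{Re}(Q_1\bar Q_3).$$

*Step 2: $A>0$.* Put $c_j=\cos\theta_j$ and $\sigma=\max(0,1-2\Pi)$. By (3) and (10),

$$\sigma<2ab/\varepsilon^2.\tag{11}$$

For distinct indices $i,j,l$, (3) gives $\cos(\theta_i-\theta_j)=2c_ic_j-c_l$. Since $|Q_j|=c_j/p_j$ and $c_ic_j\ge\Pi$,

$$\operatorname{Re}(Q_i\bar Q_j)=\frac{2c_i^2c_j^2-\Pi}{p_ip_j}\ge\frac{\Pi(2\Pi-1)}{p_ip_j}.\tag{12}$$

In particular $\operatorname{Re}(Q_1\bar Q_2)\ge(2\Pi-1)/\varepsilon^2$, and $\operatorname{Re}(Q_j\bar Q_3)\ge-\Pi\sigma/(ab)$ for $j=1,2$.

Next, (2) and $|Z_3|\le|Z_2|$ give $\varepsilon^2|Q_1|^2\ge k_1/k_2$ and $\varepsilon^2|Q_2|^2=k_2/k_1$. Therefore

$$k_1|Q_1|^2+k_2|Q_2|^2\ge\frac{k_1^2/k_2+k_2^2/k_1}{\varepsilon^2}\ge\frac{k_1+k_2}{\varepsilon^2}.$$

Adding these bounds and using (11),

$$A\ge(k_1+k_2)\,\Pi\left(\frac2{\varepsilon^2}-\frac\sigma{ab}\right)>0.$$

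This step used only (2) and $p_1,p_2\ge b$. It therefore applies at a critical origin as well, where $\operatorname{Re}\Gamma=A/|\Lambda|^2$.

*Step 3: $H>0$.* The first two terms of $H$ sum to $(p_1+p_2)|Q_1Q_2|^2\ge2b/\varepsilon^4$. By (12) and $g_2=c_2^2/p_2$, the third term equals $(2\Pi-c_2^2)/(a\varepsilon^2)$, which is at least $-\sigma/(a\varepsilon^2)$. So $H>0$ by (11), and $\chi'(0)>0$. ∎

### 4.2. The Network

**Lemma 6.** *If $\rho\le1/16$, every rotating wave of (8) is exponentially orbitally stable, and a critical origin is asymptotically stable.*

*Proof.* For a wave put $k_p=e_p|Z_p|^2$. Moduli do not increase along a chain, so $\max|Z_p|$ is attained at an oscillator. Multiplying its equation by $\bar Z_p$ and taking real parts shows that all $k_p\le1$.

Define

$$(Lx)_p=\sum_qW_{pq}(x_p-x_q)+\big[i\nu m_p-e_p(1+i\omega_p)+k_p\big]x_p.$$

Then $LZ=0$ and $\operatorname{Re}\sum\bar x_p(Lx)_p\ge\mathcal D(x)-\mathcal E(x)$.

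Let $v$ be a multiple of $Z$, and let $\psi$ be a null vector of $L^*$. Normalize each so that an entry of largest modulus equals $1$. Both satisfy $\mathcal D\le\mathcal E\le N$, so all their entries lie within $\sqrt\rho\le1/4$ of $1$. Their arguments are therefore at most $\phi=\arcsin(1/4)$ in modulus.

Put $\tau_p=\bar\psi_pv_p$ and $T=\sum m_p\tau_p$. Since $\cos2\phi=7/8$ and $4\phi<\pi/2$,

$$|T|\ge\tfrac{21}{32}\sum m_p|v_p|,\qquad \operatorname{Re}(\tau_p/T)>0.\tag{13}$$

At a critical origin the same estimates hold with $k_p=0$. The coefficient in (6) is then $\Gamma=\sum e_p|v_p|^2\tau_p/T$, whose real part is positive. With (S1), this proves the second claim.

Now suppose that a wave has a non-phase eigenvalue with nonnegative real part. By Lemma 4 and (S2), there are $s\ge0$, $\delta\in\mathbb R$ and $\eta\notin i\mathbb Rv$ such that

$$-(L\eta)_p-2k_pv_pu_p=m_p(s\eta_p+i\delta v_p),\qquad u_p=\operatorname{Re}(\eta_p/v_p).$$

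Write $\eta=\gamma v+y$ with $\sum m_p\bar\psi_py_p=0$, and put $\kappa=s\gamma+i\delta$. Then

$$(Ly)_p+sm_py_p=-2k_pv_pu_p-\kappa m_pv_p.\tag{14}$$

Pairing (14) with $\psi$ gives

$$\kappa T=-2\sum k_pu_p\tau_p.\tag{15}$$

Let $U$ be the maximum of $|u_p|$ over the oscillators, and let $Y=\max_p|y_p|$. By (13) and (15), the right side of (14) has $\ell^1$ norm at most $(2+\frac{64}{21})NU$. Pairing (14) with $y$ gives

$$\mathcal D(y)-NY^2\le\tfrac{106}{21}NUY.$$

The constraint on $y$ gives $y_q\sum m_p\bar\psi_p=\sum m_p\bar\psi_p(y_q-y_p)$. Hence $Y\cos\phi\le\sqrt{R\mathcal D(y)}$, that is, $\frac{15}{16}Y^2\le R\mathcal D(y)$. Combining the two bounds with $\rho\le1/16$ yields $Y\le\frac{53}{147}U$. Thus

$$|u_p-\operatorname{Re}\gamma|\le\tfrac43Y\le\tfrac{212}{441}U.$$

If $U=0$, then $y=0$ and $\operatorname{Re}\gamma=0$, contrary to the choice of $\eta$. If $U>0$, then $\frac{212}{441}<\frac12$ shows that $\operatorname{Re}\gamma\ne0$ and that every oscillator's $u_p$ has the sign of $\operatorname{Re}\gamma$. By (13) and (15), $s\operatorname{Re}\gamma=\operatorname{Re}\kappa$ has the strictly opposite sign. This contradicts $s\ge0$. ∎

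## 5. Global Dynamics and Discussion

### 5.1. Amplitude Death or a Unique Limit Cycle

We say that *the dichotomy holds* if both of the following statements are true.

- If the origin has no eigenvalue with positive real part, it is globally asymptotically stable.
- Otherwise there is exactly one rotating wave. It is exponentially orbitally stable, and it attracts every solution outside the stable manifold of the origin, which has real codimension two.

**Theorem 1.** *Consider (1) with $\varepsilon\ge2$, any $a>0$ and any real $\omega_1,\omega_2$.*

*(i) Every solution converges to the origin or to the orbit of one of finitely many rotating waves.*

*(ii) If $\varepsilon^2<2(\varepsilon-1)(a+\varepsilon-1)$, the dichotomy holds, and (4) decides which case occurs. This condition is satisfied for all $a>1$, and for all $a>0$ when $\varepsilon\ge2+\sqrt2$.*

**Theorem 2.** *Consider the network (7) in the form (8), with any frequencies and delay rates.*

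*(i) If $NR<1/2$, every solution approaches the set consisting of the origin and the rotating waves.*

*(ii) If $NR\le1/16$, the dichotomy holds.*

*Proof of Theorems 1 and 2.* Parts (i) follow from Lemmas 1–4, boundedness, and the connectedness of $\omega$-limit sets. The two special cases in Theorem 1(ii) follow from $\varepsilon^2\le2b(1+b)$ for $\varepsilon\ge2$, and from $\varepsilon^2\le2b^2$ for $\varepsilon\ge2+\sqrt2$.

For parts (ii), Lemmas 5 and 6 show that each wave has an open basin of attraction. By parts (i), every solution lies in one of these basins or tends to the origin.

Suppose that the origin has no eigenvalue with positive real part. It is then asymptotically stable, including in the critical case, so its basin is also open. The connected space $\mathbb C^n$ is a disjoint union of open basins. There is therefore only one basin, that of the origin.

Otherwise, (S1) shows that the origin is hyperbolic with two real unstable directions. Its stable manifold is a countable union of submanifolds of codimension two. The complement is nonempty and path connected: the cones from two given points over the stable manifold have measure zero, so almost every two-segment path between those points avoids it. This complement is the disjoint union of the open basins of the waves, so there is exactly one wave. ∎

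Under Theorem 1(i) there are no quasiperiodic or chaotic attractors. Under Theorem 1(ii) the cycle is hyperbolic and stable wherever it exists, so it undergoes none of the secondary bifurcations listed in [6].

### 5.2. Examples

The simulations in [6] use $\varepsilon=2$ and $\omega_1=\omega_2=15$. Here $C=(\sqrt3-1)/2$, and (5) gives $a_{Hopf}\approx5.63185$, the value found there.

Theorem 1(ii) covers $a>1$. For $a\le1$, a wave would have $\cos\theta_3>1/4$ by (3), and hence $|\nu|<4$. But $|P_1P_2|\le\varepsilon^2$ forces $|\nu-15|\le2$. So there are no waves, and Theorem 1(i) applies.

Thus **AD is global exactly for $0<a\le a_{Hopf}$, and for every $a>a_{Hopf}$ a unique limit cycle attracts almost all solutions.**

Next take the pair in [5] with real coupling $\varepsilon$ and Gamma kernels of order $l$ on both links. The extended graph is a ring of $2l+2$ resistors of conductance $\varepsilon/2$, so $NR=(2l+2)/\varepsilon$. Convergence holds for $\varepsilon>4(l+1)$, and the dichotomy holds for $\varepsilon\ge32(l+1)$. Both bounds are uniform in the detuning and the mean delays.

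### 5.3. The Need for the Hypotheses

**Phase drift.** Fix $0<\varepsilon<1$ and $a>0$ in (1), and take $\omega_1=\Omega$, $\omega_2=2\Omega$. In the variables $u_1=e^{-i\Omega t}z_1$, $u_2=e^{-2i\Omega t}z_2$ and $z_3$, all cross terms oscillate with zero mean. The averaged system is

$$\dot u_j=(1-\varepsilon-|u_j|^2)u_j,\qquad \dot z_3=-az_3.$$

It has the asymptotically stable torus $|u_1|^2=|u_2|^2=1-\varepsilon$, $z_3=0$. Apply the averaging theorem [16] on successive intervals of a fixed length. For large $\Omega$, solutions starting near this torus stay near it for all time. There $\arg z_2-\arg z_1$ has derivative $\Omega+O(1)$. Hence Theorem 1(i) fails for every $\varepsilon<1$, as it does without delay [2].

**Subcritical onset.** For equal frequencies, (6) becomes $\Gamma=(k_1+k_2)/(2+P_1/P_3)$. At the Hopf point,

$$\operatorname{Re}\frac{P_1}{P_3}=\frac{b\cos2\theta\cos3\theta}{a\cos\theta}=\frac{bC(2C-1)}{a}.$$

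The crossing is transversal, because $d\lambda/da=i\nu/\big(a(1+2P_3/P_1)\big)$ has positive real part. The Hopf bifurcation is therefore subcritical when

$$0<2a_{Hopf}<bC(1-2C).$$

By (5), a suitable $\omega$ achieves this whenever $C<1/2$, that is, for $1<\varepsilon<(8+2\sqrt6)/5\approx2.58$. A periodic orbit then coexists with the stable origin for $a$ just below $a_{Hopf}$. So the subcritical scenario set aside in [6] does occur, even at $\varepsilon=2$, and Theorem 1(ii) needs a condition such as (10).

**The order of the kernel.** Give both links of an identical pair the Gamma kernel of order $l\ge3$ and rate $a$, and set $\omega=a\tan(\pi/l)$. Waves with $z_2=\pm z_1$, $|z_1|^2=k$ and $\nu=a\tan\theta$ solve

$$\varepsilon-1+k+i(\nu-\omega)=\pm\varepsilon\cos^l\theta\,e^{-il\theta}.$$

With the minus sign, $\theta=\pi/l$ is a solution with $k\ge1-\varepsilon\pi^2/(2l)$. With the plus sign, the implicit function theorem gives a solution near $(\theta,k)=(0,1)$ for small $a$. Uniqueness thus fails for $\varepsilon<2l/\pi^2$, and the linear growth of the bound $32(l+1)$ is of optimal order.

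## 6. Results and Conclusions

For $\varepsilon\ge2$, the delayed pair (1) has only two kinds of long-time behavior, AD and phase locking, whatever the frequencies and the mean delay. Under (10), the linear criterion (4) determines the global outcome. The Hopf bifurcation is then supercritical, and the limit cycle is unique and almost globally attracting. The same dichotomy holds on any balanced network with $NR\le1/16$.

The constants are not claimed to be optimal. The least coupling beyond which convergence holds for all frequencies and delays lies in $[1,2]$. The corresponding threshold for the dichotomy lies in $[(8+2\sqrt6)/5,\,2+\sqrt2]$. Their exact values remain open. We have not treated the forced van der Pol-Rayleigh system of [6], which lacks the phase symmetry used in Lemma 1.

## References

1. G. Saxena, A. Prasad and R. Ramaswamy, *Phys. Rep.* 521 (2012), 205.
2. D. G. Aronson, G. B. Ermentrout and N. Kopell, *Physica D* 41 (1990), 403.
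3. D. V. Ramana Reddy, A. Sen and G. L. Johnston, *Phys. Rev. Lett.* 80 (1998), 5109.
4. F. M. Atay, *Phys. Rev. Lett.* 91 (2003), 094101.
5. Y. N. Kyrychko, K. B. Blyuss and E. Schöll, arXiv:1202.0226 and arXiv:1209.0133.
6. S. R. Choudhury and R. Roopnarain, arXiv:2002.05324.
7. A. P. Millán, D. Poyato, D. N. Reynolds and F. Tudisco, arXiv:2510.05243.
8. K.-W. Chen and T.-Y. Hsiao, arXiv:2601.10234.
9. M. Maghenem, E. Panteley and A. Loría, arXiv:2205.15646.
10. R. A. Smith, *Proc. Roy. Soc. Edinburgh A* 104 (1986), 235.
11. M. Y. Li and J. S. Muldowney, *Rocky Mountain J. Math.* 25 (1995), 365.
12. C. Wu, I. Kanevskiy and M. Margaliot, arXiv:2008.10321.
13. M. Anikushin, arXiv:2611.10918.
14. J. Carr, *Applications of Centre Manifold Theory*, Springer, 1981.
15. N. MacDonald, *Time Lags in Biological Models*, Springer, 1978.
16. J. A. Sanders, F. Verhulst and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems*, Springer, 2007.
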